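\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, theorem}

\def\w{{\mathbf{w}}}
\def\F{{\mathcal{F}}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\qed{{\hfill $\diamondsuit$}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Cycle factorizations, Pfaffians and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burman and Zvonkine counted factorizations of $n$-cycles into
transpositions with the order of the factors forgotten. Their answer is the
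spanning tree polynomial times a factor $R_g$, whose coefficients they
conjectured to be positive. We prove an identity valid for each ordering
separately: a sum of Pfaffians over spanning trees equals $\pm1$ if the
product is an $n$-cycle and $0$ otherwise. Its terms are orthogonal, and
Parseval's equality gives back their formula. We then prove the conjecture
in a sharp form. We find which graphs occur in $R_g$, and show that their
coefficients lie between $12^{-g}$ and $1/(2g+1)$, both values being
attained. We also give a sharp lower bound for the number of maximum genus
embeddings of a graph.
\end{abstract}

\section{Introduction and main results}

Factorizations of permutations into transpositions encode ramified
coverings of the sphere, and their enumeration goes back to Hurwitz. Burman
and Zvonkine~\cite{BZ} found that, when the product is an $n$-cycle, a
closed formula survives if every transposition is given its own weight.
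Alon and Kozma~\cite{AK} obtained the same formula for the interchange
process. Chapuy and Douvropoulos~\cite{CD} extended it to well-generated
reflection groups, for weights coming from a tower of parabolic subgroups.
All these results are proved with characters, and all of them sum over the
orderings of the factors.

\subsection{Hurwitz polynomials and Pfaffians}

Here we keep the order of the factors. This gives a stronger identity, and
also a meaning to the individual terms of the known one.

We first recall the formula. Take commuting variables $w_{ij}=w_{ji}$,
$1\le i\ne j\le n$, and give the transposition $(ij)$ the weight $w_{ij}$.
The {\em Hurwitz polynomial} $P_{g,n}(\w)$ is the sum of the products of
weights over all sequences of $n+2g-1$ transpositions whose product is an
$n$-cycle. Let $T_n(\w)$ be the sum of $\prod_{ij\in T}w_{ij}$ over the
trees $T$ with vertices $1,\dots,n$. Let $v_1,\dots,v_n$ be the standard
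basis of $\R^n$, and put
$$
A_n=\sum_{i<j}w_{ij}(v_i-v_j)(v_i-v_j)^{\top},\qquad
\phi(x)=\frac{\sinh(x/2)}{x/2},\qquad R_n=\det\phi(A_n).
$$
If $R_{g,n}$ is the part of degree $2g$ of $R_n$, then
\cite[Theorem~1]{BZ} reads
\begin{equation}\label{Eq:BZ}
P_{g,n}=(n+2g-1)!\;T_n\,R_{g,n}.
\end{equation}

Our graphs may have multiple edges. Loops are allowed only when we discuss
embeddings.

\begin{definition}
Let $G$ be a graph with vertices $1,\dots,n$. For an edge $e$ joining $i$
and $j$ write $w_e=w_{ij}$ and $\tau_e=(ij)$. The {\em coefficient} of $G$
is
$$
C_G=\Bigl(\prod_{e\in G}\frac{\partial}{\partial w_e}\Bigr)R_n\Big|_{\w=0}.
$$
We denote by $q(G)$ the proportion of the orderings of the edges of $G$ for
which the product of the $\tau_e$ is an $n$-cycle.
\end{definition}

Isolated vertices do not affect $C_G$, and these are the numbers $C_G$ in
the expansion $R_g=\sum C_G\,G$ of~\cite{BZ}. By the Leibniz rule,
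\eqref{Eq:BZ} is equivalent to the equalities
\begin{equation}\label{Eq:BZcoef}
q(G)=\sum_T C_{G\setminus T}
\end{equation}
for all connected graphs $G$ with $n$ vertices and $n+2g-1$ edges. Here $T$
runs over the spanning trees of $G$, and $G\setminus T$ is formed by the
$2g$ remaining edges.

Burman and Zvonkine computed $C_G$ for $g\le2$ and for disjoint unions of
stars. They conjectured that every graph occurring in $R_g$ has a positive
coefficient \cite[Section~1.1]{BZ}. To our knowledge this has remained
open.

\begin{notation}\label{Not:Omega}
Number the edges of $G$ from $1$ to $m$ and orient them arbitrarily. For an
edge $e$ going from $j$ to $i$ put $a_e=v_i-v_j$, and let
$M_{ef}=\langle a_e,a_f\rangle$. Thus $|M_{ef}|$ is the number of common
endpoints of $e$ and $f$. Let $\widetilde B$ be the matrix with columns
$a_1,\dots,a_m$, and let $B$ be formed by its first $n-1$ rows. For a set
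$T$ of $n-1$ edges, let $B_T$ be formed by the corresponding columns of
$B$. Its determinant is $\pm1$ if $T$ is a spanning tree and $0$ otherwise.
We put $\varepsilon_T=(-1)^{\sum_{e\in T}e}\det B_T$.
\end{notation}

\begin{definition}
Assign distinct {\em times} $t_e\in[0,1)$ to the edges. Let $\sigma(t)$ be
the permutation obtained by applying the $\tau_e$ in the order of
increasing times. Let $b(x)=\frac12\sgn x-x$ for $|x|<1$. For a subgraph
$H$ of $G$ define the skew-symmetric matrix
$$
\Omega_H(t)=\bigl(M_{ef}\;b(t_e-t_f)\bigr)_{e,f\in H}.
$$
\end{definition}

\begin{theorem}\label{Thm:Pf}
Let $G$ be a connected graph with $n$ vertices and $m=n+2g-1$ edges. For
every $t$ with distinct coordinates we have
$$
\sum_T\varepsilon_T\Pf\Omega_{G\setminus T}(t)=
\begin{cases}
\pm1&\mbox{if $\sigma(t)$ is an $n$-cycle},\\
0&\mbox{otherwise},
\end{cases}
$$
where $T$ runs over the spanning trees of $G$. The terms of this sum are
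pairwise orthogonal in $L^2([0,1]^m)$, and the squared norm of the term
indexed by $T$ equals $C_{G\setminus T}$.
\end{theorem}

Independent uniform times put the edges in a uniformly random order.
Squaring the identity and integrating over $t$ therefore
gives~\eqref{Eq:BZcoef}. In particular we obtain a proof of~\eqref{Eq:BZ}
that uses no characters.

\begin{example}
For a triple edge the sum is, up to sign,
$2b(t_1-t_2)+2b(t_2-t_3)+2b(t_3-t_1)$. The linear parts cancel and the
value is always $\pm1$. Each of the three terms has squared norm $1/3$.
\end{example}

Theorem~\ref{Thm:Pf} shows that the coefficients are nonnegative. The next
theorem says which of them vanish and gives the exact range of the others.

\begin{theorem}\label{Thm:pos}
Let $G$ be a graph with $2g\ge2$ edges. If some connected component of $G$
has an odd number of edges, then $C_G=0$. Otherwise
$$
\frac1{12^{g}}\;\le\;C_G\;\le\;\frac1{2g+1}.
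$$
The lower bound is attained if and only if the edges of $G$ can be split
into pairs of adjacent edges in exactly one way, and none of these pairs is
a double edge. The upper bound is attained if and only if all the edges of
$G$ are parallel.
\end{theorem}

\begin{example}
The path with $2g$ edges attains the lower bound. For $g=2$, the path, the
$4$-cycle, the star, the triangle with a pendant edge, and the quadruple
edge have $720\,C_G=5$, $8$, $9$, $12$ and $144$, respectively.
\end{example}

Combining Theorem~\ref{Thm:pos} with~\eqref{Eq:BZcoef} we obtain bounds for
the coefficients of the Hurwitz polynomial itself.

\begin{corollary}\label{Cor:q}
Let $G$ be a connected graph with $n$ vertices and $n+2g-1$ edges. Let
$X(G)$ be the number of spanning trees $T$ such that every component of
$G\setminus T$ has an even number of edges. Then
$$
\frac{X(G)}{12^g}\;\le\;q(G)\;\le\;\frac{X(G)}{2g+1}.
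$$
\end{corollary}

These are the trees of Xuong's criterion for $1$-faced
embeddings~\cite{Xuong}. Tsujie and Uchiumi~\cite{TU} proved that $q(G)>0$
if and only if $X(G)>0$, and the corollary is a quantitative form of their
result.

\begin{example}\label{Ex:chain}
Double every edge of a path with $2g$ edges. The graph obtained has $4^g$
spanning trees, each complementary to a path. Hence $q(G)=3^{-g}$ and the
lower bound of the corollary is attained. The upper bound is attained by
$2g+1$ parallel edges.
\end{example}

\subsection{Graph embeddings}

We now turn to the corresponding question for embeddings. An {\em
embedding} of a connected graph is a choice of a cyclic order of the
half-edges at each vertex. It determines a closed oriented surface, which
the graph cuts into discs called faces.

Suppose that $G$ has first Betti number $\beta_1(G)=2g$, and let $p(G)$ be
the proportion of its embeddings that have one face. A {\em decoration} of
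$G$ consists of a spanning tree and of one half of each remaining edge,
such that the number $k_v$ of chosen half-edges at every vertex $v$ is
even. By \cite[Theorem~2]{BZ},
\begin{equation}\label{Eq:dec}
p(G)=\sum_{\rm decorations}\;\prod_v\frac1{2^{k_v}(k_v+1)}.
\end{equation}

A single decoration only gives $p(G)\ge12^{-g}$. The best bound in terms of
the genus alone that we know of is due to Ren, as quoted in~\cite{DRWH}: if
a loopless graph has maximum genus $g$, then a proportion at least $4^{-g}$
of its embeddings have genus $g$. We find the optimal constant.

\begin{theorem}\label{Thm:emb}
Let $g$ be the maximum genus of the embeddings of a connected graph $G$.
Then a proportion at least $3^{-g}$ of the embeddings of $G$ have genus
$g$.
\end{theorem}

\begin{example}
In the graph of Example~\ref{Ex:chain} each spanning tree carries exactly
one decoration, which contributes $12^{-g}$ to~\eqref{Eq:dec}. Thus
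$p(G)=3^{-g}$, and the theorem is sharp for every $g$.
\end{example}

For dense graphs the bounds of Stahl~\cite{Stahl} and of Chen and
Reidys~\cite{CR}, which involve the valencies, are stronger. In the
Appendix we find the true asymptotics for complete graphs. The results on
embeddings rely on~\eqref{Eq:dec} and are independent of
Theorems~\ref{Thm:Pf} and~\ref{Thm:pos}.

\section{Reflections and Pfaffians}

This section is devoted to Theorem~\ref{Thm:Pf}. We regard $\tau_e$ as the
reflection $1-a_ea_e^\top$ of $\R^n$. Define an $m\times m$ matrix $L$ by
$$
L_{ef}=M_{ef}\cdot\tfrac12\bigl(1+\sgn(t_e-t_f)\bigr).
$$
When the edges are listed by increasing times, $L$ is lower triangular with
ones on the diagonal. In particular $\det L=1$.

\begin{proposition}\label{Prop:cox}
We have $1-\sigma(t)=\widetilde BL^{-1}\widetilde B^\top$.
\end{proposition}

\paragraph{Proof.}
This is a form of the classical formula for a product of reflections
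(see~\cite{Howlett}). Apply the reflections one by one to a vector $x$. The
reflection $\tau_e$ subtracts from the current vector the multiple
$y_ea_e$, where
$$
y_e=\Bigl\langle a_e,\;x-\sum_{f:\;t_f<t_e}y_fa_f\Bigr\rangle .
$$
These equations say that $Ly=\widetilde B^\top x$, and the final vector is
$\sigma(t)x=x-\widetilde By$. \qed

\begin{proposition}\label{Prop:det}
The determinant of the skew-symmetric matrix
$$
N(t)=\begin{pmatrix}\Omega_G(t)&B^\top\\-B&0\end{pmatrix}
$$
equals $1$ if $\sigma(t)$ is an $n$-cycle and $0$ otherwise.
\end{proposition}

\paragraph{Proof.}
Let $\Delta$ be the diagonal matrix with entries $t_e$. By the definition
of $b$,
$$
\Omega_G=L-\bigl(\tfrac12+\Delta\bigr)M+M\Delta .
$$
The rows of $\widetilde B$ sum to zero and
$M=\widetilde B^\top\widetilde B$. Hence the rows of $M$ are linear
combinations of the rows of $B$, and its columns are linear combinations of
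the columns of $B^\top$. We can thus remove the term $(\frac12+\Delta)M$
from $N$ by row operations, and the term $M\Delta$ by column operations,
without changing the other three blocks. Therefore
$$
\det N=\det\begin{pmatrix}L&B^\top\\-B&0\end{pmatrix}=\det(BL^{-1}B^\top).
$$
By Proposition~\ref{Prop:cox}, $BL^{-1}B^\top$ is the matrix $1-\sigma(t)$
with the last row and column deleted. It has one diagonal block for each
cycle of $\sigma(t)$. The block of the cycle through $n$ is the identity
minus a nilpotent matrix, so its determinant is $1$. Every other block
annihilates the vector $(1,\dots,1)$. \qed

\begin{remark}
Detecting a one-cycle product by a determinant is an old idea: see Cohn and
Lempel~\cite{CL} and Beck~\cite{Beck} for versions modulo $2$, and
Bouchet~\cite{Bouchet} for unimodular skew-symmetric matrices. What matters
here is the linear term of $b$. It does not change $\det N$, but it makes
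$b$ a periodic function with mean zero.
\end{remark}

More precisely, in $L^2$ we have
\begin{equation}\label{Eq:Fourier}
b(x)=\sum_{k\in\Z\setminus\{0\}}\frac{e^{2\pi ikx}}{2\pi ik}.
\end{equation}

\begin{proposition}\label{Prop:norm}
For every graph $G$ with $m$ edges,
$C_G=\int_{[0,1]^m}\det\Omega_G(t)\,dt$.
\end{proposition}

\paragraph{Proof.}
Give each edge its own variable $u_e$, and put $A=\sum_eu_ea_ea_e^\top$.
Then $C_G$ is the coefficient of $u_1\cdots u_m$ in
$\det\phi(A)=\exp\Tr\ln\phi(A)$. Let $s_1=0$ and
$s_l=\sum_{k\ne0}(2\pi ik)^{-l}$ for $l\ge2$. The product formula
$\phi(x)=\prod_{k\ge1}\bigl(1+x^2/(2\pi k)^2\bigr)$ gives
$$
\ln\phi(x)=\sum_{l\ge1}(-1)^{l-1}s_l\,\frac{x^l}{l}.
$$
Modulo the squares of the variables,
$$
\frac1l\Tr A^l=\sum M_{e_1e_2}M_{e_2e_3}\cdots M_{e_le_1}\;
u_{e_1}\cdots u_{e_l},
$$
the sum being over the cycles $(e_1\dots e_l)$ of length $l$ in $S_m$.
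Taking the exponential we get
\begin{equation}\label{Eq:cycles}
C_G=\sum_{\gamma\in S_m}\sgn\gamma\;\prod_eM_{e,\gamma(e)}
\prod_{\mbox{\scriptsize cycles $c$ of $\gamma$}}s_{|c|}.
\end{equation}
On the other hand,
$$
\int_{[0,1]^l}b(t_1-t_2)\,b(t_2-t_3)\cdots b(t_l-t_1)\,dt=s_l .
$$
For $l=1$ this holds because $b(0)=0$. For $l\ge2$ the integral is the
value at $0$ of the $l$-fold convolution of $b$, and we
use~\eqref{Eq:Fourier}. So integrating the expansion of $\det\Omega_G$ term
by term also gives~\eqref{Eq:cycles}. \qed

\paragraph{Proof of Theorem~\ref{Thm:Pf}.}
The lower right block of $N$ is zero. Hence in every nonzero term of
$\Pf N$ the last $n-1$ indices are matched with a set $T$ of $n-1$ edges.
Grouping the terms according to $T$ we obtain
$$
\Pf N=\pm\sum_T\varepsilon_T\Pf\Omega_{G\setminus T},
$$
with an overall sign depending only on $m$ and $n$. Since
$(\Pf N)^2=\det N$, the first statement follows from
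Proposition~\ref{Prop:det}.

Let $T\ne T'$ be spanning trees, and choose an edge $e$ in $T'$ but not in
$T$. The function $\Pf\Omega_{G\setminus T'}$ does not depend on $t_e$.
Each term of $\Pf\Omega_{G\setminus T}$ has exactly one factor depending on
$t_e$, namely $\pm b(t_e-t_f)$ for some $f$, and this factor integrates to
zero in $t_e$. So the two Pfaffians are orthogonal. Their norms are given
by Proposition~\ref{Prop:norm}. \qed

\begin{remark}
The same argument shows that the term indexed by $T$ is the average of the
whole sum over the times of the edges of $T$. In the language of
statistics, Theorem~\ref{Thm:Pf} gives the Hoeffding
decomposition~\cite{Hoeffding} of the signed indicator of $n$-cycles.
\end{remark}

\begin{remark}
Let the $a_e$ be arbitrary vectors of squared length $2$ in $\R^r$, with
$m-r$ even. Take for $B$ the matrix with columns $a_e$, and for $\sigma(t)$
the ordered product of the corresponding reflections. The same proofs give
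$$
\det\bigl(1-\sigma(t)\bigr)=
\Bigl(\sum_{|T|=r}\varepsilon_T\Pf\Omega_{\{1,\dots,m\}\setminus T}(t)\Bigr)^2
$$
and show that $\det\phi(\sum u_ea_ea_e^\top)$ has nonnegative coefficients.
This applies to the $W$-Laplacian of~\cite{CD} for any finite real
reflection group, with an independent weight on each reflection.
\end{remark}

\section{Positivity}

In this section we prove Theorem~\ref{Thm:pos}. The difficulty in the lower
bound is that the terms of a Pfaffian are not orthogonal and partly cancel.
We get around it by keeping only the Fourier coefficients to which a single
term contributes. The idea of singling out one matching by weights is that
of the isolation lemma~\cite{MVV}. A related expansion along a row is used
in~\cite{DKW} to bound the number of terms of polynomials vanishing on
matrices of small rank.

\begin{definition}
Let $E$ be a set with $2g$ elements. A {\em pairing} is a partition of $E$
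into pairs. A {\em frequency} is a map $\xi:E\to\Z\setminus\{0\}$, and its
{\em weight} is $\prod_{e\in E}(2\pi|\xi_e|)^{-1}$. A pairing {\em fits}
$\xi$ if $\xi_e=-\xi_f$ for each of its pairs $\{e,f\}$. For a set $\F$ of
pairings, we say that $\xi$ is {\em isolating} if exactly one element of
$\F$ fits it. We denote by $W(\F)$ the total weight of the isolating
frequencies.
\end{definition}

\begin{lemma}\label{Lem:tail}
Let $Z$ be a set of at most $d-1$ nonzero integers. Then
$$
\sum_{k\notin Z\cup\{0\}}\frac1{(2\pi k)^2}\;\ge\;\frac1{12d},
$$
and the inequality is strict for $d\ge2$.
\end{lemma}

\paragraph{Proof.}
For $d=1$ the sum equals $1/12$. In general it is smallest when $Z$
consists of the first $d-1$ terms of the sequence $1,-1,2,-2,\dots$ Put
$\zeta_j=\sum_{k\ge j}k^{-2}$. Since $x^{-2}$ is convex, the trapezoid rule
gives $\zeta_j-1/(2j^2)>1/j$. For $d=2j$ the smallest sum is
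$$
\frac1{2\pi^2}\Bigl(\zeta_j-\frac1{2j^2}\Bigr)>\frac1{\pi^2d}.
$$
For $d=2j-1$ with $j\ge2$ it is
$$
\frac{\zeta_j}{2\pi^2}>\frac{2j+1}{4\pi^2j^2}
=\Bigl(1-\frac1{4j^2}\Bigr)\frac1{\pi^2d}\ge\frac{15}{16\pi^2d}.
$$
It remains to note that $16\pi^2/15<12$. \qed

\begin{lemma}\label{Lem:isol}
For every nonempty set $\F$ of pairings of $2g$ elements we have
$W(\F)\ge12^{-g}$. The inequality is strict if $|\F|\ge2$.
\end{lemma}

\paragraph{Proof.}
We use induction on $g$. For $g=0$ we have $W=1$. For $g\ge1$ choose
$e\in E$, and let $f_1,\dots,f_d$ be the elements paired with $e$ in at
least one pairing of $\F$. If $|\F|\ge2$, we choose $e$ so that $d\ge2$.
Let $\F_j$ be the set of pairings of $E\setminus\{e,f_j\}$ that, together
with $\{e,f_j\}$, form an element of $\F$. It is nonempty.

Take an index $j$, an isolating frequency $\xi'$ for $\F_j$, and a nonzero
integer $k$ different from the values $\xi'_{f_l}$, $l\ne j$. Extend $\xi'$
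to a frequency $\xi$ on $E$ by $\xi_{f_j}=k$, $\xi_e=-k$. A pairing of $\F$
that fits $\xi$ must pair $e$ with $f_j$, because none of the other $f_l$
has the value $k$. Its remaining pairs then form the unique element of
$\F_j$ that fits $\xi'$. So $\xi$ is isolating for $\F$.

The unique pairing that fits $\xi$ determines $j$. Hence different triples
$(j,\xi',k)$ give different frequencies. The weight of $\xi$ is that of
$\xi'$ times $(2\pi k)^{-2}$, and at most $d-1$ values of $k$ are excluded.
By Lemma~\ref{Lem:tail} and the induction hypothesis,
$$
W(\F)\;\ge\;\frac1{12d}\sum_{j=1}^dW(\F_j)\;\ge\;12^{-g}.
$$
The first inequality is strict when $d\ge2$. \qed

\bigskip

For the upper bound we need a fact about edge multiplicities. Denote by
$m_{uv}$ the number of edges of $G$ between $u$ and $v$. Choose a spanning
tree in each component of $G$, so that the resulting forest $F$ has the
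largest possible $\sum_{uv\in F}m_{uv}$.

\begin{lemma}\label{Lem:forest}
If $G$ has $2g\ge2$ edges, then $\prod_{uv\in F}(1+m_{uv})\ge2g+1$.
Equality is possible only if all the edges of $G$ are parallel.
\end{lemma}

\paragraph{Proof.}
Expand the product as $\sum_{S\subset F}m(S)$, where $m(S)$ is the product
of the multiplicities of the edges of $S$. To each pair $\{u,v\}$ of
adjacent vertices of $G$ assign the path $S_{uv}$ joining them in $F$.
Different pairs give different nonempty paths. By the maximality of $F$,
every edge of $S_{uv}$ has multiplicity at least $m_{uv}$. Thus
$m(S_{uv})\ge m_{uv}$, and the sum is at least $1+\sum m_{uv}=2g+1$.

In case of equality, every nonempty subset of $F$ is a path $S_{uv}$ with
$m(S_{uv})=m_{uv}$. A forest with three or more edges has a subset that is
not a path. If $F$ has two edges, of multiplicities $m'$ and $m''$, then
$m'm''\le\min(m',m'')$. This makes $G$ a simple triangle, which has an odd
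number of edges. So $F$ has one edge. \qed

\paragraph{Proof of Theorem~\ref{Thm:pos}.}
By Proposition~\ref{Prop:norm}, $C_G$ is the squared norm of
$$
\Pf\Omega_G=\sum_\mu c_\mu\prod_{\{e<f\}\in\mu}b(t_e-t_f),\qquad
c_\mu=\pm\prod_{\{e<f\}\in\mu}M_{ef},
$$
where $\mu$ runs over the pairings of the edges. The integer $c_\mu$ is
nonzero exactly when every pair of $\mu$ consists of adjacent edges. Let
$\F$ be the set of such pairings. If a component of $G$ has an odd number
of edges, then $\F$ is empty and $C_G=0$.

Suppose that every component has an even number of edges. Then $\F$ is
nonempty, by the following well-known argument. For any orientation, each
component contains an even number of vertices of odd in-degree. Reversing
the edges of a path between two of them changes the parity of the in-degree
at these two vertices only. So we can make all in-degrees even, and then
pair the incoming edges at each vertex.

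By~\eqref{Eq:Fourier}, the Fourier coefficient of $\prod_\mu b(t_e-t_f)$ at
a frequency $\xi$ vanishes unless $\mu$ fits $\xi$. If it does, the squared
modulus of this coefficient is the weight of $\xi$. At an isolating
frequency only one $\mu\in\F$ contributes, and $|c_\mu|\ge1$. Bessel's
inequality and Lemma~\ref{Lem:isol} give
$$
C_G\ge W(\F)\ge12^{-g},
$$
with $C_G>12^{-g}$ if $|\F|\ge2$. If $\F=\{\mu\}$, then
$C_G=c_\mu^2\,12^{-g}$, and $c_\mu^2=1$ exactly when no pair of $\mu$ is a
double edge. This proves the lower bound and its equality case.

For the upper bound, add to $G$ one more copy of each edge of the forest
$F$, and join the components by bridges. We obtain a connected graph $H$
with $\beta_1(H)=2g$. Take all the bridges and, for each $uv\in F$, any one
of the $1+m_{uv}$ edges of $H$ between $u$ and $v$. This gives a spanning
tree of $H$ whose complement is a copy of $G$. All the coefficients are
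nonnegative, so~\eqref{Eq:BZcoef} implies
$$
C_G\prod_{uv\in F}(1+m_{uv})\;\le\;q(H)\;\le\;1.
$$
By Lemma~\ref{Lem:forest} we get $C_G\le1/(2g+1)$, with strict inequality
unless all the edges are parallel. In that case $H$ consists of $2g+1$
parallel edges, we have counted all its spanning trees, and $q(H)=1$. So
equality holds. \qed

\begin{remark}
The graph of Example~\ref{Ex:chain} has $q(G)=3^{-g}$. We do not know
whether this is the smallest nonzero value of $q(G)$ in genus $g$.
Theorem~\ref{Thm:emb} says that it is for $p(G)$.
\end{remark}

\section{Graph embeddings}

Here we prove Theorem~\ref{Thm:emb}. As in~\cite{CR}, we vary the cyclic
order at one vertex while keeping the others fixed. The new point is to
measure the cost of this step by the drop in the Betti number instead of
the valency.

The integral of $x^k$ over $[-\frac12,\frac12]$ equals $1/(2^k(k+1))$ for
even $k$ and $0$ for odd $k$. Hence~\eqref{Eq:dec} can be written as
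\begin{equation}\label{Eq:int}
p(G)=\sum_T\int\prod_{uv\in G\setminus T}(x_u+x_v)\,dx,
\end{equation}
with one variable $x_v\in[-\frac12,\frac12]$ for each vertex.

Let $\alpha$ be the involution exchanging the two halves of every edge. Fix
a vertex $v$, and let $H_v$ be the set of its half-edges. The cyclic orders
at the other vertices form a permutation $\rho$ of the half-edges that
fixes $H_v$ pointwise. If $c$ is the cyclic order at $v$, the faces are the
cycles of $c\rho\alpha$. Let $D$ be the first-return map of $\rho\alpha$ to
$H_v$. For any permutation $c$ of $H_v$, the first-return map of
$c\rho\alpha$ is $cD$. Therefore:
\begin{quote}
$(*)$ $c\rho\alpha$ has one cycle if and only if every cycle of
$\rho\alpha$ meets $H_v$ and $cD$ has one cycle.
\end{quote}

\begin{lemma}\label{Lem:Boc}
Let $D\in S_d$ have $s$ cycles, and suppose that $\kappa=d-s$ is even. If
$c$ is a uniformly random $d$-cycle, then $cD$ is a $d$-cycle with
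probability at least $1/(\kappa+1)$.
\end{lemma}

\paragraph{Proof.}
The probability depends only on the cycle lengths $l_1,\dots,l_s$ of $D$.
By $(*)$ it equals $p(G)$ for the graph in which $v$ is joined to $s$ other
vertices by $l_1,\dots,l_s$ parallel edges. Integrating~\eqref{Eq:int} over
the variables of these $s$ vertices, we recover a formula of
Boccara~\cite{Boccara}: the probability is
$$
\int_{-1/2}^{1/2}\;\prod_{i=1}^s
\Bigl((x+\tfrac12)^{l_i}-(x-\tfrac12)^{l_i}\Bigr)dx .
$$
The integrand is even, since $\kappa$ is even. For $0\le x\le\frac12$ we
have
$$
(x+\tfrac12)^l-(x-\tfrac12)^l
=2^{1-l}\sum_{j\ \rm odd}\binom lj(2x)^{l-j}\ge(2x)^{l-1}.
$$
So the integral is at least $2\int_0^{1/2}(2x)^\kappa dx=1/(\kappa+1)$.
\qed

\begin{proposition}\label{Prop:one}
If $\beta_1(G)=2g$ and $p(G)>0$, then $p(G)\ge3^{-g}$.
\end{proposition}

\paragraph{Proof.}
We use induction on $g$, the case of a tree being clear. For a proper
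subset $J$ of $H_v$, let $G_J$ be the graph obtained by moving each
half-edge of $J$ to its own new vertex of valency $1$. Call $J$ {\em
admissible} if $c\rho\alpha$ has one cycle for some $\rho$ and some cyclic
permutation $c$ of $H_v\setminus J$. This means that $G_J$ is connected and
has a $1$-faced embedding. In that case $\beta_1(G_J)=2g-|J|$, and $|J|$ is
even by Euler's formula.

Let $g\ge1$. By~\eqref{Eq:dec}, $G$ has a decoration. Take a vertex $v$
with $k_v>0$. The half-edges chosen at $v$ form an admissible set, because
the other chosen half-edges give a decoration of the new graph. Now let $J$
be an admissible subset of $H_v$ of the largest possible size $k$. We have
$k\ge2$.

Call $\rho$ {\em good} if it extends to a $1$-faced embedding of $G_J$. A
random $\rho$ is good with probability at least $p(G_J)$. Fix a good
$\rho$. By $(*)$, every cycle of $\rho\alpha$ meets $H_v$. Choose one
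element in each cycle of $D$, and let $c_0$ permute these elements
cyclically. Then $c_0D$ has one cycle. By $(*)$, the $\kappa$ remaining
elements of $H_v$ form an admissible set. Hence $\kappa$ is even and
$\kappa\le k$.

By Lemma~\ref{Lem:Boc} and $(*)$, a random cyclic order at $v$ completes
$\rho$ to a $1$-faced embedding of $G$ with probability at least $1/(k+1)$.
For even $k$ we have $k+1\le3^{k/2}$. Thus
$$
p(G)\;\ge\;\frac{p(G_J)}{k+1}\;\ge\;3^{-k/2}\cdot3^{-(g-k/2)}=3^{-g}.
$$
\qed

\paragraph{Proof of Theorem~\ref{Thm:emb}.}
Start from an embedding of $G$ of genus $g$. If it has several faces, some
edge borders two different ones. Deleting this edge merges them, and
preserves both the connectedness and the genus. Repeating this, we arrive
at a connected spanning subgraph $H$ with $\beta_1(H)=2g$ and $p(H)>0$.

A uniformly random embedding of $G$ induces a uniformly random embedding of
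$H$. By Proposition~\ref{Prop:one}, the latter has genus $g$ with
probability at least $3^{-g}$. Inserting an edge either splits a face or
merges two faces, so it never lowers the genus. Hence in this event the
embedding of $G$ also has genus $g$. \qed

\section*{Appendix: one-faced embeddings of complete graphs}

The Betti number of the complete graph $K_n$ is even when
$n\equiv1,2\pmod4$. For these $n$, the bound of~\cite{CR} gives
$p(K_n)\ge(2/(n+1))^n$. Formula~\eqref{Eq:int} shows that the true decay is
only polynomial.

\begin{theorem}
As $n\to\infty$ with $n\equiv1,2\pmod4$, we have
$p(K_n)\sim2e^{3/2}/n^2$.
\end{theorem}

\paragraph{Proof.}
For a spanning tree $T$ and a set $U$ of vertices, let $I(T,U)$ be the part
of the integral in~\eqref{Eq:int} where $x_v<0$ exactly for $v\in U$. The
integrand is even, so replacing $U$ by its complement does not change
$I(T,U)$. By Cayley's formula, $p(K_n)$ is the mean of
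$n^{n-2}\sum_UI(T,U)$ over a uniformly random tree $T$.

Put $z_v=\frac12-|x_v|$. If $x_u$ and $x_v$ have the same sign, then
$|x_u+x_v|=1-z_u-z_v\le e^{-z_u-z_v}$. Otherwise
$|x_u+x_v|=|z_u-z_v|\le\theta e^{-z_u-z_v}$, where $\theta=\sqrt e/2<1$.
Let $d_v$ be the valency of $v$ in $T$, and put $\lambda_v=n-1-d_v$. Let
$h$ be the number of edges outside $T$ with exactly one end in $U$. Then
$$
|I(T,U)|\le\theta^h\prod_v\int_0^{1/2}e^{-\lambda_vz}dz
\le\theta^h\,e^6\,n^{5-n}.
$$
Indeed, $\sum(d_v+1)<3n$, so at most five vertices have $d_v+1>n/2$. We
bound their factors by $1$, and the others by
$1/\lambda_v\le n^{-1}e^{2(d_v+1)/n}$.

Call $T$ {\em tame} if all $d_v\le n^{1/3}$. By the Pr\"ufer code,
$d_v-1\ge r$ has probability at most $1/r!$. So the probability that $T$ is
not tame is smaller than any power of $1/n$. If $|U|=k$ with
$2\le k\le n/2$, then $h\ge k(n-k)-(n-1)\ge(k-1)(n/2-1)$. The sum of
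$\theta^h$ over these $U$ is exponentially small. The same is true for the
sum over $|U|=1$ when $T$ is tame. Thus, up to $o(n^{-2})$, only tame trees
with $U$ empty or equal to the whole vertex set contribute. It remains to
show that $n^nI(T,\emptyset)\to e^{3/2}$ uniformly over tame $T$.

Regard the $z_v$ as independent exponential random variables with rates
$\lambda_v=n(1+o(1))$. Then $I(T,\emptyset)$ equals $\prod\lambda_v^{-1}$
times the mean of
$$
Y=\mathbf 1_{\{\max z_v\le1/2\}}\prod_{uv\notin T}(1-z_u-z_v)\,e^{z_u+z_v}
\;\in[0,1].
$$
Since $\sum(d_v+1)=3n-2$, we have $\prod(n/\lambda_v)\to e^3$. With
probability tending to $1$ we have $\max z_v\le2\ln n/n$. By Chebyshev's
inequality, $\sum z_v\to1$ and $n\sum z_v^2\to2$ in probability. Hence
$$
\sum_{u<v}(z_u+z_v)^2=(n-2)\sum z_v^2+\Bigl(\sum z_v\Bigr)^2\to3,
$$
and the edges of $T$ contribute $o(1)$ to this sum. As
$\ln((1-y)e^y)\sim-y^2/2$ for $y\to0$, we get $Y\to e^{-3/2}$ in
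probability. Since $Y$ is bounded, its mean has the same limit, and
$n^nI(T,\emptyset)\to e^3e^{-3/2}=e^{3/2}$. \qed

\end{document}
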